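\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Csf}{C_{sf}}

\title{The Wiretap Channel with Generalized Feedback:\\ Converse Theorems and the Limits of Key Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual way to exploit feedback on a wiretap channel is to distill a secret key from it and to encrypt the message with that key. We determine how much of the secrecy capacity this approach guarantees. To this end, we prove two single-letter upper bounds, valid for every discrete memoryless channel and every passive feedback signal, and an improved key-generation lower bound.

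Three results follow. First, key generation is optimal for Wyner's degraded channel with noisy feedback, and more generally for less noisy channels and for deterministic eavesdroppers. This gives their secrecy capacity. Second, on every channel it achieves at least the fraction $C/(C+\log|\cX|)$ of the secrecy capacity, where $C$ is the capacity of the main channel and $\cX$ is the input alphabet. This fraction does not depend on the eavesdropper or on the feedback, and its order in $C$ is optimal. Third, if the transmitter learns the legitimate output, key generation achieves at least three quarters of the secrecy capacity, and the constant $3/4$ is attained. We also characterize the channels whose secrecy capacity is positive.
\end{abstract}

\begin{IEEEkeywords}
Information-theoretic security, wiretap channel, noisy feedback, secrecy capacity, converse, approximate capacity.
\end{IEEEkeywords}

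\section{Introduction}

\IEEEPARstart{T}{he} secrecy capacity of the discrete memoryless wiretap channel has been known since the work of Wyner~\cite{wyner} and of Csisz\'ar and K\"orner~\cite{ck78}. It vanishes whenever the eavesdropper has the less noisy channel. Feedback can remove this obstacle, because it gives the transmitter a view of the channel noise that the eavesdropper may lack. How much secrecy can be gained in this way is known only in special cases.

We study the model of Bassi, Piantanida, and Shamai~\cite{bps}. Alice sends a message to Bob in the presence of Eve. After each channel use she observes a feedback symbol that is arbitrarily correlated with the two outputs. The feedback can be used to \emph{generate a key}, or it can shape the transmitted symbols directly, as in a retransmission protocol. The lower bound of~\cite{bps} is of the first kind. It unifies several earlier results, but its authors observed that it falls short on an erasure channel, and their upper bounds cover only feedback that is independent of the main channel. This leaves the basic question open: when is key generation optimal, and how much can any other use of the feedback gain over it?

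\subsection{Related Work}

For perfect output feedback, Ahlswede and Cai~\cite{ac} proved
\begin{equation}\label{eq:ac}
\max_{p(ux)}\min\big\{I(U;Y),\,|I(U;Y)-I(U;Z)|^++H(Y|UZ)\big\}\le \Csf\le\max_{p(x)}\min\big\{I(X;Y),\,H(Y|Z)\big\}.
\end{equation}
The two sides agree for degraded and for reversely degraded channels. Time sharing shows that they are always within a factor of two. The degraded channel with a secure rate-limited feedback link is solved in~\cite{afjk}, and two-layer wiretap codes that consume a key appear in~\cite{gbp,kl}.\footnote{A larger lower bound than that of~\eqref{eq:ac} is stated in~\cite[Eq.~(1.4)]{dl}. We do not compare with it, because it cannot hold as stated. If $Y=Z=X$, the choice $V=U$ with $I(U;X)>0$ and $H(U|X)>0$ gives it a positive value, although the secrecy capacity is zero.}

For noisy feedback, the scheme of~\cite{bps} combines wiretap coding with the rate-limited key agreement of~\cite{cn}. The case of correlated sources that are independent of the channel is treated in~\cite{per,bps}. General upper bounds on \emph{key} rates in wiretap networks are given in~\cite{gk}. A bound on key rates also bounds message rates, but with feedback the two capacities differ, as Section~\ref{sec:erasure} illustrates.

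Gains beyond key generation are known for particular channels. Czap \emph{et al.}~\cite{czap} found the secrecy capacity of the erasure channel with public acknowledgments, using retransmissions. A two-antenna fading wiretap channel has $2/3$ secure degrees of freedom when the states of both receivers are fed back~\cite{ykps}, and $1/2$ when only Bob's state is~\cite{la}.

Finally, the capacities of several memoryless networks have recently been shown to be uncomputable; see~\cite{wyd} and the references therein. This is one reason to look for approximations that hold for all channels, alongside exact formulas for subclasses.

\subsection{Contributions and Organization of the Paper}

\begin{itemize}
\item We give a key-generation lower bound that contains the one of~\cite{bps} (Theorem~\ref{th:lb}), and two upper bounds for the general model (Theorems~\ref{th:ub1} and~\ref{th:ub2}).
\item Our main result determines the secrecy capacity of \emph{every} channel in the model up to an explicit factor (Theorem~\ref{th:main}). The factor is $1+\log|\cX|/C$ in general, and $4/3$ when Alice learns Bob's output. To our knowledge, no guarantee of this kind was available for noisy feedback. We also obtain a necessary and sufficient condition for positive secrecy capacity (Corollary~\ref{cor:pos}).
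\item We show that these factors describe the true worst-case loss of key generation (Theorem~\ref{th:sharp}). In particular, with noisy feedback the loss is unbounded, even for binary inputs.
\item We find the secrecy capacity, for arbitrary feedback, when Bob is less noisy than Eve, when Eve's channel is deterministic, and when Eve observes the input (Theorem~\ref{th:ln} and Proposition~\ref{pr:pub}).
\end{itemize}

Several ideas are borrowed. Theorem~\ref{th:lb} uses the layering of~\cite{per,bps} and the random binning method of~\cite{yag}. Theorem~\ref{th:ub1} compares Eve with a receiver that sees both outputs, as the converses of~\cite{czap,ykps} do for their specific channels. Theorem~\ref{th:ub2} combines the auxiliary variables of~\cite{ck78} with those used for state communication in~\cite{ckm}. The two examples in Theorem~\ref{th:sharp} adapt the retransmission idea of~\cite{czap} and the repeat-and-select idea of~\cite{maurer}.

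Section~\ref{sec:def} defines the problem. Section~\ref{sec:main} states the main results, whose proofs are in the appendices. Section~\ref{sec:cap} contains the capacity results, and Section~\ref{sec:sum} concludes.

\subsection*{Notation and Conventions}

All random variables take finitely many values. We write $x_i^j=(x_i,\dots,x_j)$, $x^j=x_1^j$, and $|a|^+=\max\{a,0\}$. Markov chains are written $A-B-D$. Logarithms are in base two, except in Appendix~\ref{app:sharp}. We abbreviate
\[
\Delta(A|B)=I(A;Y|B)-I(A;Z|B),
\]
so that $\Delta(AA'|B)=\Delta(A|B)+\Delta(A'|AB)$.

\section{Problem Definition}\label{sec:def}

A wiretap channel with generalized feedback (WTC-GF) is a memoryless channel $W(y\hat yz|x)$ with finite alphabets and $|\cX|\ge2$. Alice chooses $X$, Bob observes $Y$, Eve observes $Z$, and $\hat Y$ is returned to Alice with unit delay.

\begin{definition}[Code]
In a code of length $n$ and rate $R$, the message $M$ is uniform on a set of $\lceil 2^{nR}\rceil$ elements. The input $X_i$ is a function of $M$, $\hat Y^{i-1}$, and Alice's private randomness. Bob estimates $M$ from $Y^n$.
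\end{definition}

\begin{definition}[Capacity]
The secrecy capacity $\Csf$ is the supremum of the rates of code sequences whose error probability and leakage $I(M;Z^n)$ tend to zero.
\end{definition}

Our converses use only $I(M;Z^n)=o(n)$, so all results also hold under weak secrecy. We write $C=\max_{p(x)}I(X;Y)$.

What Alice knows about one channel use is
\[
S=(X,\hat Y),\qquad\text{with alphabet}\quad \cS=\{(x,\hat y):W(\hat y|x)>0\}.
\]
The law $W$ induces a channel $W(yz|s)$ on $\cS$. Under any code,
\begin{equation}\label{eq:mem}
p(y^nz^n|m\,s^n)=\prod_{i=1}^nW(y_iz_i|s_i),
\end{equation}
because the joint law is $p(m)\prod_ip(x_i|m\,s^{i-1})W(\hat y_i|x_i)W(y_iz_i|s_i)$. In particular, $\Csf$ depends on $W(yz|s)$ only through its two marginals.

We call the feedback \emph{perfect} if $Y$ is a function of $S$. This covers $\hat Y=Y$, acknowledgments on an erasure channel, and either of these together with any information about $Z$. The distance from perfect feedback is measured by
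\[
\Gamma=\sup_{p(x)}\ \inf_{p(v|s)}\ \big[I(S;Y|V)+I(S;V|Y)\big].
\]
For perfect feedback, $V=Y$ gives $\Gamma=0$. In general, $V=\hat Y$ gives $\Gamma\le\max_{p(x)}[H(Y|\hat Y)+H(\hat Y|Y)]$.

\section{Summary of Main Results}\label{sec:main}

Let $\cP$ be the set of distributions of the form $p(ux)\,W(y\hat yz|x)\,p(v|us)$. For such a distribution, put
\[
\rho=I(U;Y)-I(V;S|UY).
\]
Here $U$ represents a channel codeword and $V$ a description of $S$. Thus $\rho$ is the rate left for the message once the description has been delivered.

\subsection{Secrecy Rate Lower Bound}

\begin{theorem}[Key Generation]\label{th:lb}
Every WTC-GF satisfies $\Csf\ge R_L$, where $R_L=\sup\min\{\rho,\kappa\}$ and
\[
\kappa=I(U;Y|Q)-I(U;TZ|Q)+I(V;Y|UT)-I(V;Z|UT).
\]
The supremum is over $\cP$ and over all functions $Q$ of $U$ and $T$ of $V$ such that
\begin{equation}\label{eq:con}
I(T;S|UY)\le I(Q;Y).
\end{equation}
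\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:lb}.\end{IEEEproof}

\begin{remark}
The rate $R_L$ is at least the bound of~\cite[Thm.~1]{bps}. The second rate of that theorem is the case $Q=U$. Its first rate is
\[
\min\{I(U;Y|Q),\kappa\}-|I(V;S|UY)-I(Q;Y)|^+,
\]
which is at most $\min\{\rho,\kappa\}$. Suppose it is positive and~\eqref{eq:con} fails. Append an independent coin to $Q$ and $U$, and let $Q$ reveal $U$ when the coin shows heads. For a suitable bias, \eqref{eq:con} holds with equality. Since $I(U;TZ|Q)$ has not increased, the displayed rate has not decreased.
\end{remark}

\begin{remark}\label{rk:card}
All the guarantees below use only two subfamilies: $T$ constant, or $Q=U$. In these, \eqref{eq:con} is void or follows from $\rho\ge0$, and the auxiliary variables are nested. The support lemma~\cite[App.~C]{egk} then applies one layer at a time. Given the preceding layers, each of $Q$ and $U$ needs at most $|\cX|+1$ values, and each of $T$ and $V$ at most $|\cS|+1$. The guaranteed rates are therefore finite-dimensional maxima.
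\end{remark}

For perfect feedback the bound simplifies to
\begin{equation}\label{eq:lbperf}
R_L=\max_{Q-U-X}\min\big\{I(U;Y),\ \Delta(U|Q)+H(Y|UZ)\big\}.
\end{equation}
Indeed, $V=Y$ with constant $T$ attains this value. No choice exceeds it, since $\Delta(V|UT)\le I(V;Y|UTZ)\le H(Y|UZ)$.

\subsection{Secrecy Rate Upper Bounds}

\begin{theorem}\label{th:ub1}
Every WTC-GF satisfies $\Csf\le R_{U_1}$, where
\begin{equation}\label{eq:ub1}
R_{U_1}=\max\min\big\{I(U;Y),\ \ I(S;Y|QZ),\ \ I(U;Y)-I(U;Z|Q)+I(S;Y|UZ)\big\}.
\end{equation}
The maximum is over $p(ux)$ and functions $Q$ of $U$. It suffices that $Q$ take $|\cX|+2$ values, and that $U$ take $|\cX|+1$ values for each of them.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:ub1}.\end{IEEEproof}

For $\hat Y=Y$, the first two terms alone give the upper bound in~\eqref{eq:ac}. The third term reflects the fact that whatever Eve learns about the codeword must be paid for with key.

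\begin{theorem}\label{th:ub2}
Every WTC-GF satisfies $\Csf\le R_{U_2}$, where $R_{U_2}=\sup\min\{\rho,\ \Delta(A|B)\}$. The supremum is over $\cP$, functions $A$ of $(U,V)$, and functions $B$ of $A$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:ub2}.\end{IEEEproof}

The same quantity $\rho$ appears in Theorems~\ref{th:lb} and~\ref{th:ub2}. Thus every code pays for a description of the feedback, whether or not it sends one explicitly.

\subsection{Approximate Secrecy Capacity of Every Channel}

\begin{theorem}[Main Result]\label{th:main}
Every WTC-GF satisfies
\begin{equation}\label{eq:gen}
\frac{C}{C+\log|\cX|}\,\Csf\ \le\ R_L\ \le\ \Csf
\end{equation}
and
\begin{equation}\label{eq:34}
\tfrac34\,\Csf-\Gamma\ \le\ R_L .
\end{equation}
If the feedback is perfect, then $R_L\le\Csf\le R_{U_1}\le\frac43R_L$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

\begin{remark}
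Formula~\eqref{eq:lbperf} depends only on $W(yz|x)$. Hence, once Alice learns Bob's output, no further feedback can raise the secrecy capacity by more than a third, even if it reveals Eve's entire output.
\end{remark}

\begin{corollary}\label{cor:pos}
We have $\Csf>0$ if and only if $C>0$ and $I(A;Y)>I(A;Z)$ under $p(as)W(yz|s)$ for some distribution $p(as)$ with $s\in\cS$.
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

The distribution of $S$ in the corollary is unrestricted. As far as positivity is concerned, and provided that $C>0$, learning $\hat Y$ afterwards is as good as choosing it.

\begin{theorem}[Sharpness]\label{th:sharp}
\begin{enumerate}
\item[(a)] There is a binary-input channel with $\hat Y=Y$ for which $R_L=1/4$ and $\Csf=1/3$.
\item[(b)] There are constants $c,c'>0$ and a sequence of channels with binary $X,Y,\hat Y$ and ternary $Z$ along which $0<C\to0$, $\Csf\ge cC$, and $R_L\le c'C^2$.
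\end{enumerate}
\end{theorem}
\begin{IEEEproof}Part (a) is Proposition~\ref{pr:excl}. For part (b), see Appendix~\ref{app:sharp}.\end{IEEEproof}

So the minimum of $R_L/\Csf$ over channels with perfect feedback is exactly $3/4$. For binary inputs and general feedback, the factor in~\eqref{eq:gen} is optimal up to an absolute constant as $C\to0$. Part (b) holds for the full supremum in Theorem~\ref{th:lb}, and hence also for the bound of~\cite{bps}.

\section{Capacity Results for Some Channel and Feedback Models}\label{sec:cap}

\subsection{Degraded, Less Noisy, and Deterministic Eavesdroppers}

Let $X_0=f(X)$ be a part of the input that Eve can compute from $Z$; it may be constant. We say that Bob is \emph{less noisy given $X_0$} if $I(A;Y)\ge I(A;Z)$ under $p(as)W(yz|s)$ for every $p(as)$ that makes $X_0$ constant. Two cases are of particular interest.
\begin{itemize}
\item Wyner's channel with arbitrary feedback from Bob's side: $W(y\hat yz|x)=W(y\hat y|x)W(z|y)$, with $X_0$ constant.
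\item A deterministic eavesdropper, $Z=X_0=f(X)$, with arbitrary $W(y\hat y|x)$.
\end{itemize}

\begin{theorem}\label{th:ln}
If Bob is less noisy given $X_0$, then
\[
\Csf=\max\min\big\{I(U;Y)-I(V;X\hat Y|UY),\ \ I(UV;Y|X_0)-I(UV;Z|X_0)\big\}.
\]
The maximum is over the distributions in $\cP$ under which $X_0$ is a function of $U$, with the cardinalities of Remark~\ref{rk:card}.
\end{theorem}
\begin{IEEEproof}
Achievability is Theorem~\ref{th:lb} with $Q=X_0$ and constant $T$. For the converse, take $(U,V,A,B)$ as in Theorem~\ref{th:ub2}. Since $Z$ determines $X_0$,
\begin{equation}\label{eq:x0}
\Delta(A|B)\le I(A;X_0Y|B)-I(A;X_0Z|B)=\Delta(A|BX_0).
\end{equation}
By the chain rule,
\[
\Delta(UV|X_0)=\Delta(B|X_0)+\Delta(A|BX_0)+\Delta(UV|AX_0).
\]
Each term on the right is nonnegative, by the hypothesis and the chain $(U,V)-S-(Y,Z)$. Hence $\Delta(A|B)\le\Delta(UV|X_0)$.

Now replace $U$ by $(U,X_0)$. This leaves $\Delta(UV|X_0)$ unchanged and does not decrease $I(U;Y)$. It does not increase $I(V;S|UY)$, because $X_0$ is a function of $S$.
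\end{IEEEproof}

For Wyner's channel with $\hat Y=Y$, the choice $U=X$, $V=Y$ is optimal, and we recover the capacity found in~\cite{ac}.

\subsection{Eve Observes the Channel Input}

In this case no ordering of the receivers is needed.

\begin{proposition}\label{pr:pub}
If $X$ is a function of $Z$, then
\[
\Csf=\max\min\big\{I(X;Y)-I(V;\hat Y|XY),\ \ I(V;Y|XT)-I(V;Z|XT)\big\},
\]
where the maximum is over $p(x)p(v|s)$ and functions $T$ of $V$.
\end{proposition}
\begin{IEEEproof}
Achievability is Theorem~\ref{th:lb} with $Q=U=X$. In Theorem~\ref{th:ub2}, inequality~\eqref{eq:x0} with $X_0=X$ gives $\Delta(A|B)\le\Delta(A|XB)$. Moreover, $U-X-(Y,\hat Y)$ gives $I(U;Y)\le I(X;Y)$ and
\[
I(V;S|UY)\ge I(V;\hat Y|UXY)=I(UV;\hat Y|XY)\ge I(A;\hat Y|XY).
\]
It remains to rename $(A,B)$ as $(V,T)$.
\end{IEEEproof}

\subsection{Erasure Channels}\label{sec:erasure}

Consider first the binary channel on which the bound of~\cite{bps} was found to be suboptimal. Bob and Eve suffer independent erasures with probabilities $\delta_B,\delta_E\in(0,1)$, and Bob's erasures are announced to Alice and Eve. Put $a=H(X|Q)$ and $b=H(X|U)$. The three terms of~\eqref{eq:ub1} are at most
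\[
(1-\delta_B)(1-b),\qquad(1-\delta_B)\delta_E\,a,\qquad 1-\delta_B-(1-\delta_E)a+\delta_B(1-\delta_E)b .
\]
Using the first two to eliminate $b$ and $a$ from the third gives
\[
R_{U_1}\le(1-\delta_B)\delta_E\,\frac{1-\delta_B\delta_E}{1-\delta_B\delta_E^2}.
\]
This is the secrecy capacity found in~\cite{czap}, so Theorem~\ref{th:ub1} is tight for this channel.

The worst case for key generation occurs when the erasures are complementary.

\begin{proposition}\label{pr:excl}
Let $X$ be binary and $\hat Y=Y$. Let $(Y,Z)$ equal $(X,\mathsf e)$ or $(\mathsf e,X)$ with probability $1/2$ each. Then $\Csf=R_{U_1}=1/3$ and $R_L=1/4$. Applying Theorem~\ref{th:lb} to the $\ell$-fold extension of the channel also gives $1/4$ bit per channel use, for every $\ell$.
\end{proposition}
\begin{IEEEproof}
With $a$ and $b$ as above, the three terms of~\eqref{eq:ub1} are at most $(1-b)/2$, $a/2$, and $(1-a+b)/2$. These sum to one, so $R_{U_1}\le1/3$.

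For achievability, Alice sends fresh random bits until one reaches Bob, and that bit becomes the key. She adds the key to the next message bit and repeats the sum until it reaches Bob. If it arrives at the first attempt, Eve has not seen it, and the key is kept for the next message bit. Otherwise a new key is generated. The mean number of slots per message bit is $2+\frac12\cdot2=3$. By the law of large numbers, any rate below $1/3$ is delivered within $n$ slots with probability tending to one. Unused slots carry zeros.

The delivery pattern is independent of the message. Given the pattern, Eve sees discarded random bits and, for each key, copies of at most one encrypted bit. The leakage is therefore zero.

Finally, evaluate~\eqref{eq:lbperf} for the $\ell$-fold extension. The two marginal channels coincide, so the term $\Delta(U|Q)$ vanishes. The delivery pattern $\Pi$ is independent of $U$ and is a function of either output. Thus
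\[
I(U;Y^\ell)=H(Y^\ell|\Pi)-H(Y^\ell|U\Pi)\le\ell/2-H(Y^\ell|UZ^\ell),
\]
and the minimum in~\eqref{eq:lbperf} is at most $\ell/4$. Equality holds when the inputs are i.i.d.\ uniform and $U$ reveals each of them with probability $1/2$.
\end{IEEEproof}

On this channel a secret key can be generated at rate $1/2$, and the upper bound in~\eqref{eq:ac} also equals $1/2$.

\section{Summary and Concluding Remarks}\label{sec:sum}

We proved two general converses for the WTC-GF and used them to measure the performance of key generation. For the ordered channels of Section~\ref{sec:cap}, it is optimal whatever the feedback. For perfect feedback, it loses at most a quarter of the capacity whatever the channel, and this loss occurs. In the remaining cases it achieves a fraction that depends only on Bob's channel, and this fraction can be as small as a constant multiple of $C$.

We have not obtained an exact formula for the general secrecy capacity. Also, Theorem~\ref{th:sharp} limits the rate $R_L$, not every conceivable formula. Whether some other computable expression approximates $\Csf$ within an absolute constant factor under noisy feedback is not settled here.

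\appendices

\section{Proof of Theorem~\ref{th:lb} (Lower Bound)}\label{app:lb}

We use three standard facts; see~\cite[Ch.~17]{ckbook} and~\cite{yag}. In the first two, $(A^n,B^n)$ is i.i.d., and a \emph{hash of rate $r$} is the value at $A^n$ of a uniformly random function with $nr+O(1)$ output bits. Errors and distances are averaged over the function.
\begin{itemize}
\item[(F1)] If $r>H(A|B)$, then $A^n$ can be recovered from the hash and $B^n$ with vanishing error probability.
\item[(F2)] Let $\Lambda$ be a function of $(A^n,B^n)$ with $2^{nr'+O(1)}$ values, chosen independently of the hash function. If $r+r'<H(A|B)$, then the hash is asymptotically uniform and independent of $(B^n,\Lambda)$ in total variation.
\item[(F3)] On a discrete memoryless wiretap channel $M\to(Y,Z)$ without feedback, and for any input distribution, every rate below $I(M;Y)-I(M;Z)$ is achievable with vanishing leakage.
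\end{itemize}

Fix a distribution that satisfies~\eqref{eq:con} and has $\min\{\rho,\kappa\}>0$. Let $\delta>0$ be small, and put $R=\min\{\rho,\kappa\}-9\delta$. If $I(U;Y|Q)=0$, replace $Q$ by $U$. This preserves $\rho$ and~\eqref{eq:con} and does not decrease $\kappa$.

\subsection{Codebook Generation}

Let $(U,S,V,Y,Z)^n$ be i.i.d. We call this the \emph{ideal block}. Define the following hashes by independent random functions.
\begin{center}
\begin{tabular}{lll}
Hash & Argument & Rate\\ \hline
$G_1$ and $J'$ & $Q^n$ & $H(Q|Y)+\delta$ and $I(Q;Y)-2\delta$\\
$G_2$ and $J''$ & $U^n$ & $H(U|QY)+\delta$ and $I(U;Y|Q)-2\delta$\\
$G_3$ and $F_1$ & $T^n$ & $|H(T|US)-\delta|^+$ for $G_3$; $H(T|UY)+\delta$ in total\\
$G_4$ and $F_2$ & $(U^n,V^n)$ & $|H(V|TUS)-\delta|^+$ for $G_4$; $H(V|TUY)+\delta$ in total\\
$K$ & $(U^n,V^n)$ & $R$
\end{tabular}
\end{center}
If $I(Q;Y)=0$, we instead let $G_1=Q^n$ and leave $J'$ empty. If $Q=U$, we leave $G_2$ and $J''$ empty. Write $G=(G_1,\dots,G_4)$ and $J=(J',J'')$. The functions can be fixed so that all of the following hold asymptotically.
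\begin{enumerate}
\item $J$ is uniform and independent of $(G_1,G_2)$. To see this, apply (F2) to $(G_1,J')$, and to $(G_2,J'')$ given $Q^n$.
\item $(G_3,G_4)$ is uniform and independent of $(U^n,S^n)$. Apply (F2) to $G_3$ given $(U,S)^n$, and to $G_4$ given $(T,U,S)^n$.
\item $U^n$, and hence $J$, can be recovered from $(Y^n,G)$. Given also $(F_1,F_2)$, one can recover $V^n$, and hence $K$. Apply (F1) to the four layers in turn.
\item $(F_2,K)$ is uniform and independent of $(Q^n,T^n,Z^n,G_2,G_4)$. This follows from (F2) with $\Lambda=(G_2,G_4)$, because
\[
H(UV|QTZ)-H(U|QY)-H(V|TUY)=\kappa>R+2\delta.
\]
\end{enumerate}

Let $|\cdot|$ denote the length of a bit string. The chain $V-(U,S)-Y$ and~\eqref{eq:con} give, for large $n$,
\begin{align*}
|F_1|&\le n[I(T;S|UY)+2\delta]+O(1)\le|J'|+4n\delta+O(1),\\
|F_1|+|F_2|+|K|&\le n[I(V;S|UY)+4\delta+R]+O(1)\le|J|.
\end{align*}
Let $J^{(1)}$ be the first $|F_1|$ bits of $J$, and let $J^{(2)}$ be the next $|F_2|+|K|$ bits. Put $E=(G,Z^n,F_1,J^{(1)})$. Then $E$ is a function of $(Q^n,T^n,Z^n,G_2,G_4)$ and of at most $4n\delta+O(1)$ bits of $J''$. By property 4 and the continuity of entropy,
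\begin{equation}\label{eq:equiv}
H(F_2K|E)\ge|J^{(2)}|-4n\delta-o(n).
\end{equation}

\subsection{Encoding}

The law of the ideal block factors as
\[
p(g_1g_2j)\ p(u^n|g_1g_2j)\ p(s^ny^nz^n|u^n)\ p(g_3g_4|u^ns^n)\ p(v^n|u^ns^ng_3g_4).
\]
Define the \emph{real block} by replacing the first factor by $p(g_1g_2)2^{-|J|}$ and the fourth by the uniform law. Conditional laws given null events are chosen arbitrarily. By properties 1 and 2, the two blocks are $o(1)$ apart in total variation. Hence property 3 and~\eqref{eq:equiv} hold for the real block as well.

In the real block, $J$ is exactly uniform and independent of $G$. Given $(G,J)$, Alice can run it over the channel. She draws $U^n$, sends $X^n$ drawn from $\prod_ip(x_i|u_i)$, observes $\hat Y^n$, draws $V^n$, and computes $(F_1,F_2,K)$.

Take $b$ independent real blocks, indexed by $j$. Take also an independent uniform message $M=(M_1,\dots,M_{b-1})$, each part having $|K|$ bits. For $j=2,\dots,b$, define
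\begin{equation}\label{eq:dither}
D_j^{(1)}=J_j^{(1)}\oplus F_{1,j-1},\qquad D_j^{(2)}=J_j^{(2)}\oplus(F_{2,j-1},\,K_{j-1}\oplus M_{j-1}).
\end{equation}
Let $\Omega$ consist of these strings and of the variables $G$ of all blocks.

The string $J_j$ is uniform and independent of $M$, of all the variables $G$, and of the earlier blocks. Therefore the same is true of $(D_j^{(1)},D_j^{(2)})$. We thus obtain the same joint law as follows. First $\Omega$ is drawn, independently of $M$. Then Alice runs the blocks in order, solving~\eqref{eq:dither} for $(J_j^{(1)},J_j^{(2)})$ and drawing the other bits of the strings $J_j$ uniformly. For each value of $\Omega$, this is a valid feedback encoder of length $nb$.

\subsection{Decoding}

Bob knows $\Omega$. He recovers every $J_j$, solves~\eqref{eq:dither} for $F_{1,j-1}$ and $F_{2,j-1}$, recovers $K_{j-1}$, and obtains $M_{j-1}$. For fixed $b$ the error probability vanishes. By Fano's inequality,
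\[
I(M;Y^{nb}|\Omega)\ge(b-1)nR-o(n).
\]

\subsection{Information Leakage}

The pair $(Z^{nb},\Omega)$ is a function of $E^b=(E_1,\dots,E_b)$ and of the strings $D_j^{(2)}$. Moreover, $E^b$ is independent of $M$. Thus
\[
I(M;Z^{nb}|\Omega)\le I(M;D_2^{(2)}\cdots D_b^{(2)}|E^b)\le\sum_{j=2}^b\Big[|J^{(2)}|-H\big(D_j^{(2)}\big|D_{j+1}^{(2)}\cdots D_b^{(2)}E^bM\big)\Big].
\]
In the $j$th entropy, condition further on the whole of blocks $j,\dots,b$. Together with $M$, these determine $J_j^{(2)}$ and $D_{j+1}^{(2)},\dots,D_b^{(2)}$. Since the blocks are independent, the entropy is at least $H(F_{2,j-1}K_{j-1}|E_{j-1})$. By~\eqref{eq:equiv}, the leakage is at most $4(b-1)n\delta+o(n)$.

Some value of $\Omega$ therefore gives an encoder with
\[
I(M;Y^{nb})-I(M;Z^{nb})\ge(b-1)n(R-4\delta)-o(n).
\]
Repeated use of this encoder with fresh randomness is a memoryless wiretap channel with input $M$. Apply (F3) to it, and let $n\to\infty$, $b\to\infty$, and $\delta\to0$. \hfill\IEEEQED

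\section{Proof of Theorem~\ref{th:ub1} (First Upper Bound)}\label{app:ub1}

For an achievable rate $R$, Fano's inequality and secrecy give
\begin{equation}\label{eq:fano}
I(M;Y^n)\ge nR-o(n),\qquad I(M;Z^n)=o(n).
\end{equation}
Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $(S,Y,Z)=(S_\tau,Y_\tau,Z_\tau)$ and
\[
Q=(\tau,Z^{\tau-1}),\qquad U=(Q,M,Y^{\tau-1}).
\]
Then $U-X-(Y,\hat Y,Z)$, and hence $U-S-(Y,Z)$. By~\eqref{eq:mem}, $H(Y^n|MS^nZ^n)=nH(Y|SZ)$.

The first term of~\eqref{eq:ub1} comes from $I(M;Y^n)\le nI(U;Y)$. For the second,
\begin{align*}
nR-o(n)\le I(M;Y^n|Z^n)&\le H(Y^n|Z^n)-H(Y^n|MS^nZ^n)\\
&\le n[H(Y|QZ)-H(Y|SZ)]=nI(S;Y|QZ).
\end{align*}
For the third, we use the exact expansions $H(Y^nZ^n|M)=nH(YZ|U)$ and $H(Z^n)=nH(Z|Q)$:
\begin{align*}
0\le I(S^n;Y^n|MZ^n)&=H(Y^nZ^n|M)-H(Z^n)+I(M;Z^n)-nH(Y|SZ)\\
&=n[H(YZ|U)-H(Z|Q)-H(Y|SZ)]+o(n)\\
&=n[I(S;Y|UZ)-I(U;Z|Q)]+o(n).
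\end{align*}
Adding this to $nR-o(n)\le nI(U;Y)$ gives the third term.

For the cardinalities, apply the support lemma first to $Q$, preserving $p(x)$ and the three terms. Then apply it to $U$ given $Q=q$, preserving $p(x|q)$, $H(Y|U,Q=q)$, and $H(YZ|U,Q=q)$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:ub2} (Second Upper Bound)}\label{app:ub2}

Define
\[
U_i=(M,S^{i-1},Z^{i-1}),\qquad V_i=Y_{i+1}^n,\qquad B_i=(Z^{i-1},V_i),\qquad A_i=(M,B_i).
\]
The channel is memoryless, so $U_i-X_i-(Y_i,\hat Y_i,Z_i)$. By~\eqref{eq:mem}, $(U_i,V_i)-S_i-(Y_i,Z_i)$.

Telescoping gives
\begin{align*}
I(M;Y^n)-I(M;Z^n)&=\sum_i\big[I(M;Z^{i-1}Y_i^n)-I(M;Z^iY_{i+1}^n)\big]\\
&=\sum_i\big[I(A_i;Y_i|B_i)-I(A_i;Z_i|B_i)\big].
\end{align*}
Next,
\begin{align*}
I(M;Y^n)&\le\sum_iI(MV_i;Y_i)\\
&=\sum_i\big[I(U_iV_i;Y_i)-I(S^{i-1}Z^{i-1};Y_i|MY_{i+1}^n)\big]\\
&=\sum_i\big[I(U_iV_i;Y_i)-I(V_i;S_iZ_i|U_i)\big]\\
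&=\sum_i\big[I(U_i;Y_i)-I(V_i;S_i|U_iY_i)\big].
\end{align*}
The third line is the Csisz\'ar sum identity. The fourth uses $I(V_i;S_iZ_i|U_i)=I(V_i;S_i|U_i)=I(V_i;S_iY_i|U_i)$.

With $\tau$ as before, put $U=(\tau,U_\tau)$, $V=V_\tau$, $A=(\tau,A_\tau)$, and $B=(\tau,B_\tau)$. The two Markov chains show that the resulting distribution lies in $\cP$. By~\eqref{eq:fano}, both $\rho$ and $\Delta(A|B)$ are at least $R-o(1)$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:pos}}\label{app:main}

\subsection{General Feedback}

\begin{lemma}\label{lm:ts}
Fix $p(x)p(a|s)$ and a function $B$ of $A$. If $\Delta(A|B)\ge k>0$ and $I(A;S|Y)\le r$, then
\[
R_L\ge\frac{kC}{C+k+r}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\Theta$ be Bernoulli with parameter $t=C/(C+k+r)$, and take $Q=U$. If $\Theta=1$, draw $X$ from $p(x)$, let $U$ reveal only $\Theta$, and put $(V,T)=(A,B)$. If $\Theta=0$, draw $X$ from a capacity-achieving distribution, put $U=(\Theta,X)$, and let $V$ and $T$ be constant. Then $\kappa\ge tk$ and $\rho\ge(1-t)C-tr=tk$. Condition~\eqref{eq:con} follows from $\rho\ge0$.
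\end{IEEEproof}

To prove~\eqref{eq:gen}, let $0<R<\Csf$. Theorem~\ref{th:ub2} provides $(U,V,A,B)$ with $\rho\ge R$ and $\Delta(A|B)\ge R$. Since $U-X-(Y,\hat Y)$,
\[
I(A;S|Y)\le I(UV;S|Y)=I(U;X)-I(U;Y)+I(V;S|UY)=I(U;X)-\rho\le\log|\cX|-R.
\]
Apply Lemma~\ref{lm:ts} with $k=R$ and $r=\log|\cX|-R$, and let $R\to\Csf$. Together with Theorem~\ref{th:lb}, this proves~\eqref{eq:gen}.

We turn to the corollary. If $\Csf>0$, then $C>0$, and Theorem~\ref{th:ub2} gives $\Delta(A|B=b)>0$ for some $b$. The law of $(A,S)$ given $B=b$ is the required distribution.

Conversely, let $p(as)$ be as in the statement, and let $X$ be uniform. Then $S$ has full support on $\cS$, so its law can be written as $\eta\,p(s)+(1-\eta)p'(s)$ with $\eta>0$. Let $B$ indicate the component of this mixture. Draw $A$ from $p(a|s)$ on the first component, and let it be constant on the second. Then $\Delta(AB|B)>0$, and Lemma~\ref{lm:ts} gives $R_L>0$.

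\subsection{The Factor $3/4$}

Neither $\Csf$, $R_L$, nor $\Gamma$ changes if $W(yz|s)$ is replaced by the product of its marginals. We may therefore assume $Y-S-Z$; for perfect feedback this already holds. It suffices to show that $R_L\ge\frac34R_{U_1}-\Gamma$.

Let $(Q,U,X)$ attain $R=R_{U_1}>0$, and define
\[
\kappa_0(Q,U)=\Delta(U|Q)+I(S;Y|UZ).
\]
The three terms of~\eqref{eq:ub1} say that
\[
I(U;Y)\ge R,\qquad\kappa_0(Q,Q)\ge R,\qquad\kappa_0(Q,U)\ge R-I(Q;Y).
\]
Thus a codeword $U$ offers enough rate, and a codeword $Q$ offers enough secrecy. We mix the two.

Let $\Theta$ be an independent Bernoulli variable with parameter $t=\min\{1,I(Q;Y)/R\}$, and put $Q'=(\Theta,Q)$. Let $U'=(\Theta,Q)$ if $\Theta=1$, and $U'=(\Theta,U)$ if $\Theta=0$. Then
\begin{align*}
I(U';Y)&=tI(Q;Y)+(1-t)I(U;Y)\ge[t^2+(1-t)]R,\\
\kappa_0(Q',U')&=t\,\kappa_0(Q,Q)+(1-t)\,\kappa_0(Q,U)\ge[t+(1-t)^2]R.
\end{align*}
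Both brackets equal $1-t+t^2$, which is at least $3/4$.

Now draw $V$ from any $p(v|s)$, and put $\gamma=I(S;Y|V)+I(S;V|Y)$. Given $S$, the variables $U',V,Y,Z$ are independent. Hence $I(V;S|U'Y)$ and $I(V;Z|U'Y)$ are both at most $H(V|Y)-H(V|S)=I(S;V|Y)$. Likewise, $I(S;Y|U'VZ)\le I(S;Y|V)$. Consequently,
\begin{align*}
\Delta(V|U')&=I(V;Y|U'Z)-I(V;Z|U'Y)\\
&=I(S;Y|U'Z)-I(S;Y|U'VZ)-I(V;Z|U'Y)\ \ge\ I(S;Y|U'Z)-\gamma.
\end{align*}
With $(Q',U',V)$ and constant $T$, both $\rho$ and $\kappa$ are therefore at least $\frac34R-\gamma$. Taking the infimum over $p(v|s)$ proves~\eqref{eq:34} and the last claim of the theorem. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:sharp}(b)}\label{app:sharp}

Information is measured in nats here, and all implied constants are absolute. Let $L$ be a large integer, $\epsilon=1/L$, and $\alpha^2=\epsilon/512$. The input is $X\in\{-1,1\}$. The feedback $\hat Y$ is Bernoulli with parameter $\epsilon$, independently of $X$. Given $S$, the outputs are independent and distributed as follows.
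\begin{itemize}
\item $Y\in\{-1,1\}$ has mean $\alpha X$.
\item If $\hat Y=1$, then $Z$ is a uniform random sign. If $\hat Y=0$, then $Z=X$ with probability $\epsilon$, and $Z=0$ otherwise.
\end{itemize}
Bob has a binary symmetric channel with $\alpha^2/2\le C\le\alpha^2$. Eve receives rare genuine symbols and rare spurious ones, and Alice learns when the spurious ones occurred. We show that $\Csf=\Omega(\epsilon)$ and $R_L=O(\epsilon^2)$.

\subsection{The Secrecy Capacity Is of Order $\epsilon$}

Any code for the $L$-fold extension of the channel is also a code for the channel itself. The main channel of the extension has capacity $LC\ge1/1024$. We apply Lemma~\ref{lm:ts} to the extension.

Let the input be $L$ repetitions of a uniform sign $\sigma$. For a constant $m$ to be chosen, put
\[
B=\mathbf 1\Big\{\sum_i\hat Y_i=m\Big\},\qquad A=(B,B\sigma).
\]
As $L\to\infty$, we have $\Pr\{B=1\}\to e^{-1}/m!$.

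The pair $(\sigma,Y^L)$ is independent of $B$. Given $\sigma$, the sum $\sum_iY_i/\sqrt L$ converges in law to a Gaussian variable with mean $\sigma/\sqrt{512}$ and unit variance. Hence $I(\sigma;Y^L|B=1)\ge c_1$ for large $L$, where $c_1>0$ does not depend on $m$.

Given $B=1$ and $\sigma$, the sequence $Z^L$ is exchangeable. The numbers of symbols $+1$ and $-1$ are therefore sufficient for $\sigma$. Their sum is $m+N$, where the number $N$ of genuine symbols is independent of $\sigma$ and has mean at most one. The number of symbols $+1$ is $H+N$ if $\sigma=1$ and $H$ otherwise, where $H$ is an independent binomial variable with parameters $(m,1/2)$.

The law of $H$ is unimodal, so a unit shift moves it by $\max_j\Pr\{H=j\}\le1/\sqrt m$ in total variation. Eve's two conditional laws are thus within total variation $1/\sqrt m$. For a uniform binary input, the mutual information is at most this distance. So $I(\sigma;Z^L|B=1)\le1/\sqrt m$.

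Fix $m\ge4/c_1^2$. Lemma~\ref{lm:ts} applies with $k=\Pr\{B=1\}\,c_1/2$ and $r=\ln3$. Together with Theorem~\ref{th:lb}, it shows that $L\,\Csf$ is bounded below by a positive constant.

\subsection{The Key-Generation Rate Is of Order at Most $\epsilon^2$}

Take any choice of variables in Theorem~\ref{th:lb} with $\rho>0$ and $\kappa>0$. Now write $A=(U,V)$ and $B=(Q,T)$. Since $I(U;Y|Q)-I(U;T|Q)\le I(U;Y|B)$, we have
\begin{equation}\label{eq:kd}
\kappa\le I(A;Y|B)-I(A;Z|B).
\end{equation}

\emph{Step 1: the descriptions carry little information.}
We have $I(A;Y)\le I(S;Y)=I(X;Y)\le C$. The conditions $\rho>0$ and $\kappa>0$ give, respectively,
\begin{align*}
I(V;S|U)&=I(V;S|UY)+I(V;Y|U)\le I(A;Y)\le C,\\
I(U;T|Q)&\le I(U;Y|Q)+I(V;Y|UT)\le I(A;Y)\le C.
\end{align*}
It follows that $I(T;X|Q)\le I(T;U|Q)+I(T;X|U)\le2C$. Define
\[
\xi=\E[X|A]-\E[X|B],\qquad g=\E[X|U]-\E[X|Q],\qquad \zeta=\E[X(1-\hat Y)|A]-\E[X(1-\hat Y)|B].
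\]
Pinsker's inequality gives $\E(\E[X|A]-\E[X|U])^2\le2C$ and $\E(\E[X|B]-\E[X|Q])^2\le4C$. Also, $\xi-\zeta$ is an orthogonal projection of $X\hat Y$, so $\E(\xi-\zeta)^2\le\epsilon$. Thus
\begin{equation}\label{eq:close}
\E(\xi-g)^2=O(\epsilon),\qquad\E(\zeta-g)^2=O(\epsilon).
\end{equation}

\emph{Step 2: Bob's information.}
Bounding relative entropy by $\chi^2$-divergence gives
\begin{equation}\label{eq:bob}
I(A;Y|B)\le\frac{\alpha^2\,\E\xi^2}{1-\alpha^2}\le2\alpha^2\,\E\xi^2 .
\end{equation}

\emph{Step 3: Eve's information.}
Let $\cG$ be the event that $\Pr\{Z\ne0|B\}\le8\epsilon$. For laws $P$ and $P'$ of $Z$ and for $|\lambda|\le1$,
\[
D(P\|P')\ge\lambda\,\E_PZ-\ln\E_{P'}e^{\lambda Z}\ge\lambda(\E_PZ-\E_{P'}Z)-\lambda^2P'\{Z\ne0\},
\]
where we used $e^x\le1+x+x^2$ for $|x|\le1$. Apply this to the laws of $Z$ given $A$ and given $B$, whose means differ by $\epsilon\zeta$. On $\cG$, choose $\lambda=\zeta/16$. We obtain
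\begin{equation}\label{eq:eve}
I(A;Z|B)\ge\frac{\epsilon}{32}\,\E[\zeta^2\mathbf 1_\cG].
\end{equation}

\emph{Step 4: the codeword cannot avoid $\cG$.}
Since $\hat Y$ is independent of $(U,X)$, we have $\Pr\{Z\ne0|Q\}\le2\epsilon$. Markov's inequality gives $\Pr\{\cG|Q\}\ge3/4$.

Suppose that $\Pr\{\cG|U=u\}<1/2$, and let $q$ be the value of $Q$ determined by $u$. Pinsker's inequality gives $D(P_{T|U=u}\|P_{T|Q=q})\ge1/8$. Such values $u$ therefore have total probability at most $8I(U;T|Q)\le8C$. As $g$ is a function of $U$ with $|g|\le2$,
\[
\E g^2\le2\,\E[g^2\mathbf 1_\cG]+32C.
\]
Using~\eqref{eq:close} twice, we get
\begin{equation}\label{eq:last}
\E\xi^2\le2\,\E g^2+O(\epsilon)\le4\,\E[g^2\mathbf 1_\cG]+O(\epsilon)\le8\,\E[\zeta^2\mathbf 1_\cG]+O(\epsilon).
\end{equation}

Combining~\eqref{eq:kd} with~\eqref{eq:bob}--\eqref{eq:last} yields
\[
\kappa\le\Big(16\alpha^2-\frac{\epsilon}{32}\Big)\E[\zeta^2\mathbf 1_\cG]+O(\alpha^2\epsilon)=O(\epsilon^2),
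\]
because $16\alpha^2=\epsilon/32$. Hence $R_L=O(\epsilon^2)$. Since $C=\Theta(\epsilon)$, the proof is complete. \hfill\IEEEQED

\end{document}
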